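\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{The rate of convergence of stopped conservative\\ fragmentation chains: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffmann and Krell [\emph{Bernoulli} \textbf{17} (2011) 395--423] stated a mean-square rate of convergence for the empirical measure of a conservative fragmentation chain stopped below a small size. We show that their theorem is false as printed, even for smooth binary splitting. For exact data, we find the necessary and sufficient condition for their rate and prove the rate whenever it is true. The proof consists of one contour shift and one variance recursion, and uses no renewal theorem. For noisy data, we derive a corrected form of their bound from a pathwise inequality.

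\medskip\noindent
\emph{Keywords:} empirical measure; fragmentation chains; renewal equation; tagged fragment.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A block of unit mass breaks at random. Its pieces break in the same way, independently, and each piece is set aside as soon as it is smaller than $\eps$. Bertoin and Mart\'{\i}nez \cite{BM} used this model for the crushing of ore. They showed that the mass-weighted distribution $\cE_\eps$ of the rescaled final sizes has a deterministic limit $\cE$; for almost sure convergence, see \cite{HKK}.

The main theorem of Hoffmann and Krell \cite[Theorem 1]{HK}, on which the analysis of their estimators rests, gives a rate for this convergence. It has one part for exact data and one for noisy data. Its proof stops the chain at an intermediate threshold, applies a quantitative renewal theorem that Sgibnev \cite{Sg} obtained by Banach algebra methods, and optimizes over the threshold. Our aim is a simpler proof.

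\subsection{Organization and results of the paper}

Section \ref{s:model} describes the model, and Section \ref{s:main} recalls the statement of \cite{HK}. \emph{Both parts of that statement are false in the generality claimed}, so it cannot be proved as printed. We prove the following instead.
\begin{itemize}
\item For exact data, we attach an exponent $\theta_*\in[0,1]$ to the splitting law. The mean-square error is $O(\eps^{\min(2\theta,1)})$ for $\theta<\theta_*$, and the rate of \cite{HK} holds \emph{if and only if} $\theta_*\ge\kappa/(2\kappa+2)$, where $\kappa$ is their moment exponent (Theorem \ref{t:exact}). We thus prove the first part in every case in which it is true.
\item For noisy data, the bound of \cite{HK} omits the bias caused by discarding small fragments, and it needs some regularity of the splitting law. We prove it with these two repairs (Theorem \ref{t:noise} and Corollary \ref{c:noise}). Here our conditions are sufficient, and we do not claim an equivalence.
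\end{itemize}
Section \ref{s:disc} gives the counterexamples and credits the earlier ideas that we use, chiefly those of Janson and Neininger \cite{JN} and Stone \cite{St65,St66}. The proofs are in Section \ref{s:proofs}. They use no result of \cite{HK}.

\section{Statistical model}\label{s:model}

\subsection{Fragmentation chains}

The dislocation measure $\nu$ is a measure on sequences $\mathbf s=(s_1\ge s_2\ge\dots\ge0)$. We keep the two standing hypotheses of \cite{HK}.

\begin{assumption}\label{A}
The measure $\nu$ is a probability, and $0<s_1<1$ holds $\nu$-almost surely.
\end{assumption}

\begin{assumption}\label{B}
The identity $\sum_i s_i=1$ holds $\nu$-almost surely.
\end{assumption}

Fragments are indexed by the tree $\cU=\bigcup_{n\ge0}\mathbb N^n$. Their sizes are $\xi_\varnothing=1$ and $\xi_{ui}=\xi_us_i^{(u)}$, where the $\mathbf s^{(u)}$ are independent with law $\nu$. Splitting times, and hence the index of self-similarity, play no role below.

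\subsection{Observation scheme}

Write $u-$ for the parent of $u$. For $0<\eps\le1$ and a bounded Borel function $g$ on $[0,1]$, set
\[
\cE_\eps(g):=\sum_{u\in\cU}1_{\{\xi_{u-}\ge\eps>\xi_u\}}\,\xi_u\,g(\xi_u/\eps).
\]
With limited accuracy, one sees $\xi_u^{(\sigma)}:=\xi_u+\sigma U_u$ instead of $\xi_u$. The noise variables $U_u$ are centred, identically distributed, independent of the chain and bounded by $1$ in absolute value. We shall use only the bound. Observations below a cutoff $t_\eps$ are discarded, where $0<t_\eps<\eps$ and $0\le2\sigma\le t_\eps$. This gives
\[
\cE_{\eps,\sigma}(g):=\sum_{u\in\cU}1_{\{\xi^{(\sigma)}_{u-}\ge\eps>\xi^{(\sigma)}_u\ge t_\eps\}}\,\xi^{(\sigma)}_u\,g(\xi^{(\sigma)}_u/\eps).
\]
In \cite{HK}, $\sigma\ll\eps$ and $t_\eps=\gamma_0\eps$ for an arbitrary fixed $\gamma_0\in(0,1)$.

\subsection{The tagged fragment}

Following \cite{Be}, let $\mathcal G$ be the $\sigma$-field generated by the sizes and the noise. Given $\mathcal G$, draw a line of descent $u_0=\varnothing,u_1,\dots$ by moving from $u$ to its child $ui$ with probability $\xi_{ui}/\xi_u$. The line visits $u$ with conditional probability $\xi_u$. The sequence $S_n:=-\log\xi_{u_n}$ is a random walk, whose step law $\pi$ on $(0,\infty)$ is given by
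\begin{equation}\label{e:pi}
\int f(x)\,\pi(\dd x)=\int\sum_{i:\,s_i>0}s_i\,f(-\log s_i)\,\nu(\dd\mathbf s).
\end{equation}
Throughout, $t:=\log(1/\eps)$ and $T:=\min\{n:S_n>t\}$. Since $T<\infty$ almost surely,
\begin{equation}\label{e:tag}
\cE_\eps(g)=\E\bigl[g(e^{t-S_T})\mid\mathcal G\bigr].
\end{equation}
In particular, $\cE_\eps$ is a probability measure. So is the limit
\[
\cE(g):=\frac1{c(\pi)}\int_0^\infty g(e^{-x})\,\pi(x,\infty)\,\dd x,\qquad c(\pi):=\int x\,\pi(\dd x).
\]

\section{Main results}\label{s:main}

\subsection{The statement of Hoffmann and Krell}

Put $\wh\pi(z):=\int e^{zx}\pi(\dd x)$. Write $\pi\in\Pi(\kappa)$ if $\pi$ is non-lattice and $\wh\pi(\kappa)<\infty$, and let $\Pi(\infty):=\bigcap_\kappa\Pi(\kappa)$. Let $\cC(m)$ be the set of continuous $g$ on $[0,1]$ with $\|g\|_\infty\le m$. Let $\cC'(m)$ be the set of differentiable $g\in\cC(m)$ with $\|g'\|_\infty\le m$.

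From now on, Assumptions \ref{A} and \ref{B} hold, $m>0$, and $\pi\in\Pi(\kappa)$ with $1<\kappa\le\infty$. Under these hypotheses alone, \cite[Theorem 1]{HK} asserts that, as $\eps\to0$,
\begin{align}
R(\eps):=\sup_{g\in\cC(m)}\E\bigl[(\cE_\eps(g)-\cE(g))^2\bigr]&=o(\eps^{\mu/(\mu+1)})&&\text{for }1\le\mu<\kappa,\tag{HK1}\label{HK1}\\
\sup_{g\in\cC'(m)}\E\bigl[(\cE_{\eps,\sigma}(g)-\cE_\eps(g))^2\bigr]&=o(\eps^{\mu/2})+O(\sigma/\eps)&&\text{for }0<\mu<\kappa.\tag{HK2}\label{HK2}
\end{align}

\subsection{The rate for exact data}

\begin{definition}
Let $\pi^{n\star}_{\mathrm s}$ be the singular part of the convolution power $\pi^{n\star}$. For $0<\theta<\kappa$, consider the conditions
\begin{itemize}
\item[$(\mathrm S_\theta)$] $\int e^{\theta x}\,\pi^{n\star}_{\mathrm s}(\dd x)<1$ for some $n\ge1$;
\item[$(\mathrm Z_\theta)$] $\wh\pi(z)\ne1$ whenever $0<\re z\le\theta$.
\end{itemize}
Let $\theta_*$ be the supremum of the $\theta\in(0,1)$ for which both hold, with $\sup\varnothing=0$.
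\end{definition}

Both conditions become stronger as $\theta$ increases. If $\pi$ has a density, then $(\mathrm S_\theta)$ always holds, and only the roots of $\wh\pi(z)=1$ matter.

\begin{theorem}\label{t:exact}
\leavevmode
\begin{itemize}
\item[(i)] If $0<\theta<\theta_*$, then $R(\eps)=O(\eps^{\min(2\theta,1)})$. This remains true if the supremum is taken over all Borel $g$ with $\|g\|_\infty\le m$.
\item[(ii)] If $R(\eps)=O(\eps^{2\theta})$ for some $\theta\in(0,1)$, then $\theta\le\theta_*$.
\end{itemize}
Consequently, \eqref{HK1} holds for all $1\le\mu<\kappa$ if and only if
\[
\theta_*\ge\frac{\kappa}{2\kappa+2}\qquad(\text{read as $1/2$ when }\kappa=\infty).
\]
\end{theorem}

The last assertion follows from (i) and (ii) because $\mu/(2\mu+2)$ increases strictly to $\kappa/(2\kappa+2)\le1/2$ as $\mu\uparrow\kappa$.

\subsection{The rate for noisy data}

\begin{theorem}\label{t:noise}
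Let $\theta,\mu\in(0,\kappa)$ and assume $(\mathrm S_\theta)$. Put $\gamma:=t_\eps/\eps$. There is a constant $C=C(\pi,\theta,\mu,m)$ such that, for all $g\in\cC'(m)$,
\begin{align}
\E\bigl[(\cE_{\eps,\sigma}(g)-\cE_\eps(g))^2\bigr]&\le C\,(\eps^\theta+\sigma/\eps+\gamma^\mu),\label{e:n1}\\
\E\bigl[(\cE_{\eps,\sigma}(g)-\cE_\eps(g1_{[\gamma,1]}))^2\bigr]&\le C\,(\eps^\theta+\sigma/t_\eps).\label{e:n2}
\end{align}
\end{theorem}

Taking $\theta$ close to $\kappa/2$, and $\mu$ close to $\kappa$ in \eqref{e:n1}, gives the following.

\begin{corollary}\label{c:noise}
Suppose that $\pi$ has a density or, more generally, that $(\mathrm S_\theta)$ holds for all $\theta<\kappa/2$.
\begin{itemize}
\item If $t_\eps=O(\sigma+\eps^{3/2})$, then \eqref{HK2} holds as stated.
\item If $t_\eps=\gamma_0\eps$, then \eqref{HK2} holds with $\cE_\eps(g)$ replaced by $\cE_\eps(g1_{[\gamma_0,1]})$. This replacement changes nothing if $g$ vanishes on $[0,\gamma_0]$ or if $\pi(\log(1/\gamma_0),\infty)=0$.
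\end{itemize}
\end{corollary}

\section{Discussion}\label{s:disc}

\subsection{Counterexamples}

\begin{example}[Atoms]\label{x:atom}
Let every fragment split in the proportions $(1/2,1/3,1/6)$. Then $\pi$ is carried by $\{\log2,\log3,\log6\}$, so it is non-lattice and belongs to $\Pi(\infty)$. The measure $\cE_\eps$ is deterministic with finite support, whereas $\cE$ has a density. Hence $R(\eps)=4m^2$ for every $\eps$, and \eqref{HK1} fails.

The bound \eqref{HK2} fails too, even if $\gamma_0<1/6$, when nothing is discarded for small $\sigma$. Indeed, $\xi_{u_n}$ takes at most $(n+1)^2$ values. So for some $\eps_n\le2^{-n}$, the fragments of size exactly $\eps_n$ have total mass $p_n\ge(n+1)^{-2}$. Take $\eps=\eps_n$, $g(a)=a$, and independent fair signs $U_u$. With probability $1/2$, such a fragment is stopped one generation early. Its contribution per unit mass then changes from $7/18$ to nearly $1$. Thus the mean of $\cE_{\eps,\sigma}(g)-\cE_\eps(g)$ tends to $11p_n/36$ as $\sigma\downarrow0$. For small enough $\sigma=\sigma(\eps_n)>0$, the mean-square error is therefore at least a constant times $(\log(1/\eps_n))^{-4}$.
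\end{example}

\begin{example}[Smooth binary splitting]\label{x:smooth}
Let fragments split in the proportions $V=1/2+hW$ and $1-V$. Here $0<h<1/4$, and $W$ has a $C^\infty$ density supported in $[-1,1]$. The step law $\pi_h$ has a $C^\infty$ density with compact support in $(0,\infty)$. As $h\to0$,
\[
\wh\pi_h(z)=\E\bigl[V^{1-z}+(1-V)^{1-z}\bigr]\longrightarrow2^z
\]
locally uniformly. Fix a root $z_0\neq0$ of $2^z=1$; it is purely imaginary. By Hurwitz's theorem, $\wh\pi_h(z)=1$ has a root $z_h\to z_0$. We have $\re z_h>0$, because $|\wh\pi_h(z)|<1$ when $\re z\le0$ and $z\ne0$. So $\theta_*\le\re z_h<1/4$ for small $h$. By Theorem \ref{t:exact}(ii), \eqref{HK1} then fails for \emph{every} $\mu\ge1$. No smoothness or moment assumption can therefore replace $(\mathrm Z_\theta)$.
\end{example}

\begin{example}[The cutoff]\label{x:cut}
For uniform binary splitting, $\pi(\dd x)=2e^{-2x}\dd x$ and $\wh\pi(z)=2/(2-z)$. Thus $\theta_*=1$ and $R(\eps)=O(\eps)$. However, $S_T-t$ is exponential with rate $2$. With $\sigma=0$, $t_\eps=\gamma_0\eps$ and $g\equiv1$, this gives
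\[
\E\bigl[\cE_{\eps,0}(g)-\cE_\eps(g)\bigr]=-\gamma_0^2\qquad\text{for every }\eps.
\]
So \eqref{HK2} fails, and a cutoff term is needed in \eqref{e:n1}.
\end{example}

\subsection{Concerning the original proof}

The renewal estimate quoted as Proposition 1 in \cite{HK} contains neither $(\mathrm S_\theta)$ nor $(\mathrm Z_\theta)$. In that form it cannot hold: in Example \ref{x:smooth} it would make the bias decay faster than Step 4 of Section \ref{s:p1} allows. The same estimate is invoked in \cite{Ru}. The proof of \eqref{HK2} also treats the discarded mass as negligible, which Example \ref{x:cut} refutes. Theorems 2 and 4 of \cite{HK} are derived from their Theorem 1; we do not revisit them here.

\subsection{Concerning the method}

The closest earlier work is that of Janson and Neininger \cite{JN}. They count the fragments when each split has a bounded number of pieces. They obtain the mean by a contour shift and the variance from a recursion at the first split, and they show that the roots of the characteristic equation govern the fluctuations. Steps 2 and 3 of Section \ref{s:p1} adapt these two ideas. Iksanov, Kolesko and Meiners \cite{IKM} prove a central limit theorem of this kind for general branching processes.

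Splitting $\pi^{n\star}$ into a regular part and a small part, and deducing exponential rates from a root-free strip, go back to Stone \cite{St65,St66}. Conditions such as $(\mathrm S_\theta)$ and $(\mathrm Z_\theta)$ are familiar from the Banach algebra form of that theory \cite{Sg}, and we claim no new renewal theory. What we add is a direct proof that is uniform in $g$ and allows infinitely many pieces, the converse and the counterexamples, and the pathwise treatment of the noise.

\section{Proofs}\label{s:proofs}

We write $\lesssim$ for an inequality up to a constant that depends only on $\pi$, $\theta$, $\mu$ and $m$. For a function $f$ we put $\wh f(z):=\int e^{zx}f(x)\,\dd x$, and similarly for measures.

\subsection{Preliminaries}

Let $\F:=\sum_{n\ge0}\pi^{n\star}$. Since $\wh\pi(-r)<1$ for $r>0$, the integral $\int e^{-rs}\,\F(\dd s)$ is finite. The Markov property at the first visit to $[s,s+h]$ gives
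\begin{equation}\label{e:F}
\F([s,s+h])\le\F([0,h])<\infty,\qquad\text{hence}\qquad\sup_{t\ge0}\int_{[0,t]}e^{-r(t-s)}\,\F(\dd s)<\infty .
\end{equation}
Under $(\mathrm S_\theta)$, approximate the density of the absolutely continuous part of $\pi^{n\star}$ in $L^1(e^{\theta x}\dd x)$. This yields $\varphi\in C_c^\infty(0,\infty)$ and a signed measure $\eta$ on $(0,\infty)$ with
\begin{equation}\label{e:split}
\pi^{n\star}=\varphi(x)\,\dd x+\eta,\qquad q:=\int e^{\theta x}\,|\eta|(\dd x)<1 .
\end{equation}

\subsection{Proof of Theorem \ref{t:exact}}\label{s:p1}

Steps 1--3 prove (i), and Step 4 proves (ii). In (i), the claim for $\theta\ge1/2$ does not depend on $\theta$. So in Steps 2 and 3 we may assume that $2\theta\ne1$ and $2\theta<\kappa$.

\medskip\noindent
\emph{Step 1: The equation for the bias.}
Since $\cE_\eps$ and $\cE$ are probability measures, we may assume that $\cE(g)=0$ and $|g|\le1$. For $t\ge0$, put
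\[
b(t):=\E[\cE_{e^{-t}}(g)]=\E[g(e^{t-S_T})],\qquad\psi(t):=\int_{(t,\infty)}g(e^{t-x})\,\pi(\dd x),
\]
and let both functions vanish for $t<0$. Conditioning on $S_1$ gives
\begin{equation}\label{e:ren}
b=\psi+\pi\star b,\qquad\text{so}\qquad(1-\wh\pi(z))\,\wh b(z)=\wh\psi(z)\quad\text{for }\re z<0.
\end{equation}
We have $|\psi(t)|\le\wh\pi(1)e^{-t}$, so $\wh\psi$ is analytic for $\re z<1$. By Fubini's theorem, $\wh\psi(0)=c(\pi)\cE(g)=0$.

\medskip\noindent
\emph{Step 2: The bias.}
Consider the strip $D:=\{-1\le\re z\le\theta\}$. On $D$, both $\wh\psi$ and its derivative are bounded uniformly in $g$, so $|\wh\psi(z)|\lesssim\min(1,|z|)$. Also $|\wh\varphi(z)|\lesssim(1+|z|)^{-2}$ on $D$.

By \eqref{e:split}, $|\wh\pi|^n\le q+|\wh\varphi|$ on $D$, so $1-\wh\pi$ stays away from $0$ for large $|z|$. It has no zero in $D$ other than the origin: for $\re z<0$ because $|\wh\pi|<1$, for $\re z=0$ because $\pi$ is non-lattice, and for $\re z>0$ by $(\mathrm Z_\theta)$. The zero at the origin is simple, since $\wh\pi'(0)=c(\pi)>0$. Hence $\wh\psi/(1-\wh\pi)$ is analytic and bounded on $D$, uniformly in $g$.

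By \eqref{e:ren}, the continuous function $\varphi\star b$ has transform $\wh\varphi\,\wh\psi/(1-\wh\pi)$ on the line $\re z=-1$. Apply Fourier inversion on this line, and move the line to $\re z=\theta$ by Cauchy's theorem. We get
\[
|\varphi\star b(t)|\lesssim e^{-\theta t}\int_{\mathbb R}|\wh\varphi(\theta+iy)|\,\dd y\lesssim e^{-\theta t}.
\]
Iterating \eqref{e:ren} gives
\[
b=\sum_{k<n}\pi^{k\star}\star\psi+\varphi\star b+\eta\star b .
\]
The sum over $k$ is also $\lesssim e^{-\theta t}$, because $\wh\pi(\theta)<\infty$. So the finite number $B_\tau:=\sup_{t\le\tau}e^{\theta t}|b(t)|$ satisfies $B_\tau\le C+qB_\tau$, with $C$ independent of $\tau$ and $g$. Therefore
\begin{equation}\label{e:bias}
|b(t)|\lesssim e^{-\theta t}.
\end{equation}

\medskip\noindent
\emph{Step 3: The variance.}
Set $Z(t):=\cE_{e^{-t}}(g)$ for $t\ge0$ and $Z(t):=g(e^t)$ for $t<0$. Let $M(t)$ and $v(t)$ be its mean and variance. Then $v\le1$, and $v=0$ on $(-\infty,0)$. By \eqref{e:bias}, $|M(t)|\lesssim e^{-\theta t}$ for all real $t$.

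For $t\ge0$, the first split gives $Z(t)=\sum_{i:\,s_i>0}s_iZ_i(t+\log s_i)$, where the $Z_i$ are independent copies of $Z$, independent of $\mathbf s$. Condition on $\mathbf s$, and then use Jensen's inequality and \eqref{e:pi}:
\begin{align*}
v(t)&=\E\sum_is_i^2\,v(t+\log s_i)+\Var\sum_is_i\,M(t+\log s_i)\\
&\le\int e^{-x}v(t-x)\,\pi(\dd x)+\int M(t-x)^2\,\pi(\dd x).
\end{align*}
The last integral is $\lesssim\wh\pi(2\theta)e^{-2\theta t}$. Now iterate the inequality. The remainder after $k$ iterations is at most $\wh\pi(-1)^k$, which tends to $0$. By \eqref{e:F},
\[
v(t)\lesssim\int_{[0,t]}e^{-s}e^{-2\theta(t-s)}\,\F(\dd s)\lesssim e^{-\min(2\theta,1)t}.
\]
The mean-square error equals $b(t)^2+v(t)$, so (i) is proved.

\medskip\noindent
\emph{Step 4: The converse.}
Assume that $R(\eps)=O(\eps^{2\theta})$. Then
\begin{equation}\label{e:tv}
\bigl|\E[g(e^{t-S_T})]-\cE(g)\bigr|\lesssim\|g\|_\infty\,e^{-\theta t},\qquad t\ge0,
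\end{equation}
for continuous $g$. Continuous functions determine the total variation norm, so \eqref{e:tv} holds for all bounded Borel $g$. It suffices to check $(\mathrm Z_{\theta'})$ and $(\mathrm S_{\theta'})$ for every $\theta'\in(0,\theta)$.

Take $g(a)=a-\ell$, with $\ell$ chosen so that $\cE(g)=0$. By \eqref{e:tv}, $\wh b$ is analytic for $\re z<\theta$, so \eqref{e:ren} extends to this half-plane. Computing $\wh\psi$, we find
\[
(1-\wh\pi(z))\,\wh b(z)=\frac{\wh\pi(z)-\wh\pi(-1)}{z+1}-\ell\,\frac{\wh\pi(z)-1}{z},\qquad0<\re z<\theta .
\]
A root of $\wh\pi(z)=1$ in this strip would force $\wh\pi(-1)=1$, which is false. This proves $(\mathrm Z_{\theta'})$.

Next, let $A$ be a Lebesgue-null Borel set carrying all the $\pi^{n\star}_{\mathrm s}$, and put $A_t:=A\cap(t,t+1]$. The Markov property at time $T$ gives
\[
\F(A_t)=\E[g_t(e^{t-S_T})],\qquad g_t(a):=\F(A_t-t+\log a).
\]
Here $0\le g_t\le\F([0,1])$ by \eqref{e:F}. Since $A_t$ is null, Fubini's theorem gives $\int_0^\infty g_t(e^{-x})\,\dd x=0$, so $\cE(g_t)=0$. Thus \eqref{e:tv} yields $\F(A_t)\lesssim e^{-\theta t}$, and
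\[
\sum_{n\ge1}\int e^{\theta'x}\,\pi^{n\star}_{\mathrm s}(\dd x)\le\sum_{k\ge0}e^{\theta'(k+1)}\,\F(A_k)<\infty .
\]
Some term on the left is less than $1$, which is $(\mathrm S_{\theta'})$.\qed

\subsection{Proof of Theorem \ref{t:noise}}

We may take $m=1$. Put $\delta:=\sigma/\eps$, so that $\delta\le\gamma/2$. Along the tagged line, let $a_n:=\xi_{u_n}/\eps$ and $\wt a_n:=\xi^{(\sigma)}_{u_n}/\eps$. Then $(a_n)$ decreases and $|\wt a_n-a_n|\le\delta$. Write $a:=a_T$, $\wt a:=\wt a_T$ and
\[
N_r:=\#\{n\ge0:|a_n-r|\le\delta\}.
\]

\medskip\noindent
\emph{Step 1: A pathwise inequality.}
Fragments of size zero are discarded, since $\sigma<t_\eps$. Hence, as in \eqref{e:tag}, $\cE_{\eps,\sigma}(g)=\E[Y\mid\mathcal G]$ with
\[
Y:=\sum_{n\ge1}1_{\{\wt a_{n-1}\ge1>\wt a_n\ge\gamma\}}\,\frac{\wt a_n}{a_n}\,g(\wt a_n).
\]
We claim that
\begin{equation}\label{e:path}
\bigl(Y-g(a)1_{\{\wt a\ge\gamma\}}\bigr)^2\le4\delta/a+25N_1^2 .
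\end{equation}

If $N_1=0$, the noise moves no $a_n$ across the level $1$, so only $n=T$ can contribute to $Y$. The difference in \eqref{e:path} is then $0$ unless $\wt a\ge\gamma$. In that case $a\ge\delta$, and the difference is at most $\delta/a+\delta\le2\delta/a$ in absolute value. Its square is therefore at most $4\delta/a$.

Suppose that $N_1\ge1$. Each term of $Y$ is at most $2$ in absolute value, because $\wt a_n\ge\gamma\ge2\delta$ implies $a_n\ge\wt a_n/2$. An index that contributes to $Y$ is either counted by $N_1$ or is the unique $n$ with $a_{n-1}\ge1-\delta>a_n$. So the difference is at most $2(N_1+1)+1\le5N_1$. This proves \eqref{e:path}.

\medskip\noindent
\emph{Step 2: Moment bounds.}
For $0<\lambda<\kappa$, summing over the last step of the walk and using \eqref{e:F} gives
\begin{equation}\label{e:over}
\sup_{t\ge0}\E[a^{-\lambda}]\le\wh\pi(\lambda)\sup_{t\ge0}\int_{[0,t]}e^{-\lambda(t-s)}\,\F(\dd s)<\infty .
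\end{equation}
Next, fix $h>0$ and let $H:=\sup_{s\in\mathbb R}\F([s,s+h])/(h+e^{-\theta s})$, which is finite by \eqref{e:F}. From \eqref{e:split},
\[
\F=\sum_{k<n}\pi^{k\star}+\varphi\star\F+\eta\star\F .
\]
Evaluate this on $[s,s+h]$. The sum over $k$ gives $\lesssim e^{-\theta s}$. The second term gives $\lesssim h$, since $\varphi\star\F$ has a bounded density by \eqref{e:F}. The third gives at most $qH(h+e^{-\theta s})$. So $H\le C+qH$ with $C$ independent of $h$, and
\[
\F([s,s+h])\lesssim h+e^{-\theta s}.
\]
This extends to $h=0$ by letting $h\downarrow0$.

For $2\delta\le r\le1$, the variable $N_r$ counts the visits of $(S_n)$ to an interval of length at most $4\delta/r\le2$, contained in $[t-1,\infty)$. Hence
\begin{equation}\label{e:N}
\E[N_r]\lesssim\delta/r+\eps^\theta,\qquad\E[N_1^2]\le2\,\F([0,2])\,\E[N_1]\lesssim\delta+\eps^\theta,
\end{equation}
where the second bound uses the Markov property at each visit.

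\medskip\noindent
\emph{Step 3: Conclusion.}
By \eqref{e:over} with $\lambda=1$ and by \eqref{e:N}, the right-hand side of \eqref{e:path} has mean $\lesssim\delta+\eps^\theta$. Moreover,
\[
\mathbb P(\wt a<\gamma)\le\mathbb P(a<2\gamma)\lesssim\gamma^\mu,\qquad
\mathbb P\bigl(1_{\{\wt a\ge\gamma\}}\ne1_{\{a\ge\gamma\}}\bigr)\le\E[N_\gamma]\lesssim\delta/\gamma+\eps^\theta,
\]
by \eqref{e:over} with $\lambda=\mu$ and by \eqref{e:N}, respectively. It follows that
\[
\E\bigl[(Y-g(a))^2\bigr]\lesssim\eps^\theta+\delta+\gamma^\mu,\qquad
\E\bigl[(Y-g(a)1_{\{a\ge\gamma\}})^2\bigr]\lesssim\eps^\theta+\delta/\gamma .
\]
Conditioning on $\mathcal G$ and applying \eqref{e:tag} and Jensen's inequality gives \eqref{e:n1} and \eqref{e:n2}.\qed

\end{document}
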